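\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{sectsty}
\allsectionsfont{\centering\normalfont\scshape}

\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\law}{\mathsf{P}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ut}{\underline{t}}
\newcommand{\uT}{\underline{T}}
\newcommand{\deq}{\stackrel{\mathrm{d}}{=}}
\newtheorem{theorem}{Theorem}

\title{Palm distributions of superposed point processes\\
directly from the definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palm distributions describe a point pattern given the position of some of its
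points. Beraha, Camerlenghi and Ghilotti showed, by means of Laplace
functionals, that the Palm distribution of a sum of two independent point
processes is a mixture in which one summand is replaced by its Palm version. We
prove this theorem in two equations, using only the definition of a Palm kernel
and Tonelli's theorem. A similar verification settles the case of $m$ processes
and $k$ conditioning points in one step. It needs neither induction nor iterated
Palm conditioning, and it does not assume simple processes or moment densities.
We also give short derivations of the Palm distributions and Janossy densities
of shot noise Cox processes.
\end{abstract}

\section{Introduction}\label{sec:intro}

An observed point pattern may pool several sources, such as a signal and a
background noise, with no record of which source produced which point. Many
summary statistics used to fit models to such data are expectations under a Palm
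distribution, so one needs to know how Palm distributions behave under
superposition. For independent sources, \citet{BC24} and \citet{BCG26} give the
answer as a mixture representation.

Their proof for two processes and one conditioning point is the shortest that we
know of in the literature at this level of generality. It passes through the
characterization of Palm kernels by derivatives of the Laplace functional
\citep[Proposition 3.2.1]{BBK20}. Behind that characterization stand the
Campbell--Little--Mecke formula, the uniqueness theorem for Laplace functionals,
and the choice of a null set that serves for all test functions at once. For $m$
processes and $k$ points, \citet{BCG26} argue by induction on $k$. Each step
combines the one-point theorem with three more results: a formula for the Palm
distributions of a mixture, the rule for iterating Palm conditioning, and a
formula for the mean measure of a reduced Palm version.

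In this work we show that none of these tools is needed. First, we prove the
one-point theorem by writing the definition of the Palm kernel of one summand on
a translated event and averaging over the other summand. Second, we obtain the
general theorem by multiplying the defining identities of the $m$ summands, and
then adding over the possible sources of the $k$ points.

Splitting an expectation according to the source of a point is an old idea, which
\citet{BCG26} also use and for which we claim no credit. It is how one size
biases a sum of random variables; see \citet{GR96} and
\citet[Sections 2.3--2.4]{AGK19}, where a preliminary lemma identifies the joint
law of the summands after biasing. That argument, which corresponds to a
one-point state space, is the closest model for ours.
\citet[proof of Theorem 2.1]{CX11} use the same splitting in Poisson
approximation, for finite mean measures and in terms of Palm distributions of
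one process with respect to another. For stationary processes on the line, the
mixture formula is classical \citep[Chapter 1]{BB03}, and the calculus of
Campbell measures of convolutions goes back to the theory of infinitely
divisible processes \citep{MKM78}. Our contribution is to reduce the proofs of
the general theorems to this idea and the definition. For one conditioning
point, this removes the transform theory from a proof that was already short.
For several points, it replaces the whole argument.

\section{Superposition of independent point processes}\label{sec:super}

\subsection{Background and notation}\label{sec:notation}

Let $\M$ be the set of locally finite counting measures on a Polish space $\X$,
with the $\sigma$-algebra generated by the maps $\varphi\mapsto\varphi(B)$, for
$B$ Borel. Addition is measurable on $\M\times\M$, because
$(\varphi+\psi)(B)=\varphi(B)+\psi(B)$. A point process
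$\Phi=\sum_j\delta_{X_j}$ is a random element of $\M$, and its atoms $X_j$ may
coincide. We write $\law_\Phi$ for its law and $M_\Phi(B)=E[\Phi(B)]$ for its
mean measure.

When $M_\Phi$ is $\sigma$-finite, a \emph{Palm kernel} of $\Phi$ is by
definition a probability kernel $(\law_\Phi^x)_{x\in\X}$ such that
\begin{equation}\label{eq:def}
E[\Phi(B)\,1(\Phi\in L)]=\int_B\law_\Phi^x(L)\,M_\Phi(\dd x)
\end{equation}
for all measurable $B\subset\X$ and $L\subset\M$. A process $\Phi_x$ with law
$\law_\Phi^x$ is a \emph{Palm version} of $\Phi$ at $x$.

For higher orders, let
$\Phi^{(k)}=\sum^{\neq}\delta_{(X_{j_1},\ldots,X_{j_k})}$, the sum running over
$k$-tuples of distinct indices, and let $M_\Phi^{(k)}$ be its mean measure. When
$M_\Phi^{(k)}$ is $\sigma$-finite, a Palm kernel of order $k$ is defined by
\begin{equation}\label{eq:defk}
E[\Phi^{(k)}(B)\,1(\Phi\in L)]
=\int_B\law_\Phi^{\ux}(L)\,M_\Phi^{(k)}(\dd\ux)
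\end{equation}
for all measurable $B\subset\X^k$ and $L\subset\M$. For
$\ux=(x_1,\ldots,x_k)$, put $\delta[\ux]=\sum_{j=1}^k\delta_{x_j}$. For almost
all $\ux$, a process $\Phi_{\ux}\sim\law_\Phi^{\ux}$ contains $\delta[\ux]$
almost surely, and $\Phi^!_{\ux}=\Phi_{\ux}-\delta[\ux]$ is the \emph{reduced
Palm version}. We allow $k=0$: then $\X^0$ is a single point, $\Phi^{(0)}$ and
$M_\Phi^{(0)}$ are the unit mass on it, and \eqref{eq:defk} holds with
$\law_\Phi^{\ux}=\law_\Phi$.

Palm kernels exist and are unique up to a null set of conditioning points
\citep[Chapter 3]{BBK20}. Thus a formula for a Palm distribution means that the
proposed kernel satisfies \eqref{eq:def} or \eqref{eq:defk}. The formula then
holds everywhere for this choice of kernel, and almost everywhere for any other.

\subsection{The mixture representation}\label{sec:main}

We start with the main theorem of \citet[Theorem 1]{BCG26}.

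\begin{theorem}\label{thm:main}
Let $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ and $\Phi_2$ are independent point
processes with $\sigma$-finite mean measures. Choose nonnegative versions $p_i$
of $\dd M_{\Phi_i}/\dd M_\Phi$ with $p_1+p_2=1$. Then a Palm kernel of $\Phi$ is
given, at every $x\in\X$, by
\[
\Phi_x\deq
\begin{cases}
\Phi_{1x}+\Phi_2 & \text{with probability } p_1(x),\\
\Phi_1+\Phi_{2x} & \text{with probability } p_2(x),
\end{cases}
\]
where the two summands in each line are independent.
\end{theorem}

All proofs are in the Appendix. The $\sigma$-finiteness assumption is just the
condition under which the Palm versions are defined. Subtracting $\delta_x$ gives
the same formula for reduced Palm versions.

Now take $m$ processes and $k$ points. An \emph{allocation}
$\ut\in\{1,\ldots,m\}^k$ splits $\ux\in\X^k$ into the subvectors
$\ux_i=(x_j:t_j=i)$, of lengths $n_i$. It thereby identifies $\X^k$ with
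$\X^{n_1}\times\cdots\times\X^{n_m}$, and we put
\[
M_{\ut}(\dd\ux)=\prod_{i=1}^m M_{\Phi_i}^{(n_i)}(\dd\ux_i).
\]

\begin{theorem}\label{thm:multi}
Let $\Phi=\Phi_1+\cdots+\Phi_m$, where the $\Phi_i$ are independent point
processes and $M_{\Phi_i}^{(r)}$ is $\sigma$-finite for all $i$ and $r\leq k$.
Then $M_\Phi^{(k)}=\sum_{\ut}M_{\ut}$ and, for $M_\Phi^{(k)}$-almost all $\ux$,
the law of $\Phi^!_{\ux}$ is the following mixture over a random allocation
$\uT$:
\[
\Phi^!_{\ux}\mid(\uT=\ut)\ \deq\ \sum_{i=1}^m(\Phi_i)^!_{\ux_i},
\qquad
\pr(\uT=\ut)=\frac{\dd M_{\ut}}{\dd M_\Phi^{(k)}}(\ux),
\]
with independent summands. The same holds for the non-reduced versions. If each
$M_{\Phi_i}^{(r)}$ has a density $\rho_{\Phi_i}^{(r)}$ with respect to
$\mu^{\otimes r}$, for a $\sigma$-finite measure $\mu$, then
$\pr(\uT=\ut)\propto\prod_{i=1}^m\rho_{\Phi_i}^{(n_i)}(\ux_i)$, where
$\rho_{\Phi_i}^{(0)}=1$.
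\end{theorem}

Theorem 2 of \citet{BCG26} is the case in which the densities exist, the
$\Phi_i$ are simple, and the coordinates of $\ux$ are distinct.

\section{Shot noise Cox processes: allocating points to clusters}\label{sec:sncp}

A shot noise Cox process superposes a Poisson family of Poisson clusters. Let
$\kappa(x;\theta)$ be a jointly measurable family of probability densities with
respect to a $\sigma$-finite measure $\dd x$ on $\X$, and let $\nu$ be a
$\sigma$-finite measure on $\X\times\R_+$. For $\zeta=(\theta,\gamma)$, let
$\Psi_\zeta$ denote a Poisson process with intensity
$\gamma\kappa(x;\theta)\,\dd x$. Attach to each atom $\zeta_i$ of a Poisson
process with intensity $\nu$ a conditionally independent copy $\Psi_i$ of
$\Psi_{\zeta_i}$. The process is $\Phi=\sum_i\Psi_i$, assumed locally finite, and
we write $\Phi\sim\textsc{sncp}(\kappa,\nu)$.

Here the role of allocations is played by partitions $\pi$ of $\{1,\ldots,k\}$.
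For a block $J\in\pi$, put $\ux_J=(x_j:j\in J)$ and
\[
\nu_{\ux_J}(\dd\theta\,\dd\gamma)
=\gamma^{|J|}\prod_{j\in J}\kappa(x_j;\theta)\,\nu(\dd\theta\,\dd\gamma),
\qquad
\eta(\ux_J)=\nu_{\ux_J}(\X\times\R_+).
\]
The next two results are Theorems 3 and 4 of \citet{BCG26}, who reach them by a
second induction, starting from the case $k=1$ of \citet{Mol03}.

\begin{theorem}\label{thm:sncp}
Let $\Phi\sim\textsc{sncp}(\kappa,\nu)$, with $\eta$ finite. For
$M_\Phi^{(k)}$-almost all $\ux$,
\[
\Phi^!_{\ux}\deq\Phi+\sum_{J\in\pi}\Psi_{\zeta_J},
\]
where $\pi$ is drawn with probability proportional to
$\prod_{J\in\pi}\eta(\ux_J)$. Given $\pi$, the summands are independent and
$\zeta_J$ has law $\nu_{\ux_J}/\eta(\ux_J)$.
\end{theorem}

The Janossy density $j_k$ of a finite point process is the density of the
measure $B\mapsto E[\Phi^{(k)}(B)\,1(\Phi(\X)=k)]$ with respect to $\dd\ux$.

\begin{theorem}\label{thm:janossy}
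Let $\Phi\sim\textsc{sncp}(\kappa,\nu)$ be almost surely finite. Then
\begin{equation}\label{eq:janossy}
j_k(\ux)=\exp\Big\{-\int(1-e^{-\gamma})\,\nu(\dd\theta\,\dd\gamma)\Big\}
\sum_\pi\prod_{J\in\pi}\int e^{-\gamma}\,\nu_{\ux_J}(\dd\theta\,\dd\gamma).
\end{equation}
If $\nu(\dd\theta\,\dd\gamma)=G_0(\dd\theta)\rho(\dd\gamma)$ for a probability
measure $G_0$, and $\pr(\Phi(\X)=k)>0$, then
\[
j_k(\ux)=k!\,\pr(\Phi(\X)=k)\,
E\Big[\prod_{J\in\pi}\int\prod_{j\in J}\kappa(x_j;\theta)\,G_0(\dd\theta)\Big],
\]
where $\pi$ is drawn with probability proportional to
$w(\pi)=\prod_{J\in\pi}\int e^{-\gamma}\gamma^{|J|}\rho(\dd\gamma)$.
\end{theorem}

We read both theorems off one identity, obtained by the standard device of
sorting tuples by partitions and applying the Mecke equation. That equation is
not used for Theorems \ref{thm:main} and \ref{thm:multi}. For related earlier
work, see \citet{Kal11} on multivariate Palm measures of cluster processes and
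\citet{CM15} on Janossy measures of Poisson superpositions.

\section{Discussion}

The Laplace functional turns an independent sum into a product, which makes it a
natural tool for superpositions. For Palm distributions it can be bypassed,
because the weight $\Phi(B)$ in \eqref{eq:def} is already additive and the event
$L$ is arbitrary, so that it can absorb the other summand. The proof of
Theorem~\ref{thm:main} never uses that the measures are integer valued, and it
applies unchanged to locally finite random measures.

The direct approach also explains the allocation variables in
Theorem~\ref{thm:multi}. The term indexed by $\ut$ counts exactly those tuples
whose $j$-th point comes from $\Phi_{t_j}$. Equation \eqref{eq:product} below
gives, for these tuples, the joint Palm law of all the sources, and not only the
law of their sum.

\section*{Appendix}

\subsection*{Proof of Theorem \ref{thm:main}}

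Fix measurable $B\subset\X$ and $L\subset\M$. For $\psi\in\M$, definition
\eqref{eq:def} for $\Phi_1$, applied to the event
$\{\varphi:\varphi+\psi\in L\}$, reads
\[
E[\Phi_1(B)\,1(\Phi_1+\psi\in L)]
=\int_B\pr(\Phi_{1x}+\psi\in L)\,p_1(x)\,M_\Phi(\dd x).
\]
Integrate over $\psi$ with respect to $\law_{\Phi_2}$. By independence and
Tonelli's theorem,
\[
E[\Phi_1(B)\,1(\Phi\in L)]
=\int_B\pr(\Phi_{1x}+\Phi_2\in L)\,p_1(x)\,M_\Phi(\dd x),
\]
with an integrand that is measurable in $x$. Add the same equation with the
indices $1$ and $2$ exchanged. Since $\Phi_1(B)+\Phi_2(B)=\Phi(B)$, the result is
\eqref{eq:def} for $\Phi$, with the stated mixture as kernel. \qed

\subsection*{Proof of Theorem \ref{thm:multi}}

Enumerate the atoms of $\Phi$ by listing those of all the $\Phi_i$, with
multiplicity. Sorting the $k$-tuples of distinct indices by the sources of their
entries gives
\begin{equation}\label{eq:sort}
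\Phi^{(k)}=\sum_{\ut}\xi_{\ut},
\qquad
\xi_{\ut}(\dd\ux)=\prod_{i=1}^m\Phi_i^{(n_i)}(\dd\ux_i).
\end{equation}
For each $\ut$ and all measurable $B\subset\X^k$ and $D\subset\M^m$, we have
\begin{equation}\label{eq:product}
E\big[\xi_{\ut}(B)\,1\{(\Phi_1,\ldots,\Phi_m)\in D\}\big]
=\int_B\Big(\bigotimes_{i=1}^m\law_{\Phi_i}^{\ux_i}\Big)(D)\,M_{\ut}(\dd\ux).
\end{equation}
Indeed, if $B=\prod_iB_i$ with $B_i\subset\X^{n_i}$ and $D=\prod_iL_i$, then by
independence \eqref{eq:product} is the product of the $m$ definitions
\eqref{eq:defk}. Both sides define measures on $\X^k\times\M^m$. These rectangles
form a generating $\pi$-system, and countably many of them, each of finite
measure, cover the space. Hence the two measures coincide.

Take $D=\{(\varphi_1,\ldots,\varphi_m):\sum_i\varphi_i\in L\}$ and sum over
$\ut$. By \eqref{eq:sort},
\[
E[\Phi^{(k)}(B)\,1(\Phi\in L)]
=\sum_{\ut}\int_B\pr\Big(\sum_{i=1}^m(\Phi_i)_{\ux_i}\in L\Big)M_{\ut}(\dd\ux),
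\]
with independent summands. The choice $L=\M$ gives
$M_\Phi^{(k)}=\sum_{\ut}M_{\ut}$, which is $\sigma$-finite. The last display is
therefore \eqref{eq:defk} for the mixture with weights
$\dd M_{\ut}/\dd M_\Phi^{(k)}$. Subtracting $\delta[\ux]=\sum_i\delta[\ux_i]$
gives the reduced form. Finally, when the densities exist, $M_{\ut}$ has density
$\prod_i\rho_{\Phi_i}^{(n_i)}(\ux_i)$ with respect to $\mu^{\otimes k}$, so the
weights are proportional to these products. \qed

\medskip
\noindent\emph{Remark.} It suffices to assume that $M_\Phi^{(k)}$ is
$\sigma$-finite, if one discards the allocations with $M_{\ut}=0$. Factorial
moment measures are countable sums of finite measures, so Tonelli's theorem
applies to them and $M_{\ut}=E\xi_{\ut}\leq M_\Phi^{(k)}$. Choose $h>0$ with
$\int h\,\dd M_\Phi^{(k)}<\infty$. If $M_{\ut}\neq0$, then for each $i$ some
section of $h$ is integrable with respect to $M_{\Phi_i}^{(n_i)}$. So all the
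factors of $M_{\ut}$ are $\sigma$-finite, which is all that the proof requires.

\subsection*{Proof of Theorems \ref{thm:sncp} and \ref{thm:janossy}}

The multivariate Mecke equation \citep[Theorem 4.4]{LP18} states that, for a
Poisson process $\Pi$ with $\sigma$-finite intensity $\lambda$ and for measurable
$f\geq0$,
\[
E\int f(\uy,\Pi)\,\Pi^{(r)}(\dd\uy)
=\int E\big[f(\uy,\Pi+\delta[\uy])\big]\,\lambda^{\otimes r}(\dd\uy).
\]
By the marking theorem \citep[Theorem 5.6]{LP18}, the pairs $(\zeta_i,\Psi_i)$
form a Poisson process with intensity
$\nu(\dd\zeta)\,\law_{\Psi_\zeta}(\dd\psi)$.

Sort the $k$-tuples of atoms according to which entries share a cluster:
\[
\Phi^{(k)}(\dd\ux)=\sum_\pi\ \sum_{(i_J)_{J\in\pi}}^{\neq}\
\prod_{J\in\pi}\Psi_{i_J}^{(|J|)}(\dd\ux_J).
\]
Apply the Mecke equation first to the process of pairs, and then to each added
cluster in turn. With $\Phi$ and the $\Psi_{\zeta_J}$ independent, this gives
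\begin{align}
E[\Phi^{(k)}(B)\,1(\Phi\in L)]
&=\sum_\pi\int E\Big[\Big(\bigotimes_{J\in\pi}\Psi_{\zeta_J}^{(|J|)}\Big)(B)\,
1\Big(\Phi+\sum_{J\in\pi}\Psi_{\zeta_J}\in L\Big)\Big]
\prod_{J\in\pi}\nu(\dd\zeta_J)\notag\\
&=\int_B\sum_\pi\int
\pr\Big(\Phi+\sum_{J\in\pi}\Psi_{\zeta_J}+\delta[\ux]\in L\Big)
\prod_{J\in\pi}\nu_{\ux_J}(\dd\zeta_J)\,\dd\ux.\label{eq:cluster}
\end{align}
All terms are nonnegative, so \eqref{eq:cluster} holds whether or not $\eta$ is
finite. The choice $L=\M$ shows that $M_\Phi^{(k)}$ has density
$\sum_\pi\prod_{J\in\pi}\eta(\ux_J)$. If $\eta$ is finite, this measure is
$\sigma$-finite, and comparing \eqref{eq:cluster} with \eqref{eq:defk} proves
Theorem~\ref{thm:sncp}.

For Theorem~\ref{thm:janossy}, take $L=\{\varphi:\varphi(\X)=k\}$. The event in
the last line of \eqref{eq:cluster} then says that $\Phi$ and all the added
clusters are empty. Its probability is
$\pr(\Phi(\X)=0)\prod_{J\in\pi}e^{-\gamma_J}$, where
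$\zeta_J=(\theta_J,\gamma_J)$. The number of nonempty clusters of $\Phi$ is
Poisson with mean $\int(1-e^{-\gamma})\,\nu(\dd\theta\,\dd\gamma)$, and
\eqref{eq:janossy} follows. When $\nu=G_0\otimes\rho$, integrating
\eqref{eq:janossy} over $\X^k$ gives
\[
k!\,\pr(\Phi(\X)=k)=\pr(\Phi(\X)=0)\sum_\pi w(\pi).
\]
Dividing \eqref{eq:janossy} by this identity yields the second formula. \qed

\end{document}
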